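\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Kazdan-Warner type identities]{An elementary principle for
Kazdan-Warner type identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and \O{}rsted showed that, on a closed manifold with a conformal
vector field, every conformally variational natural scalar invariant
obeys a Kazdan-Warner type identity. Their proof rests on the
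Lelong-Ferrand--Obata theorem. We give a proof that does without it, for
all weights and all dimensions $n\geq 2$. The action functional is an
affine function of time along the flow of the field, and the identity
says that its slope is zero. For $n\geq 3$ the length of the field
decides the matter. If it fails to decay along a single orbit, then the
whole flow returns close to the identity, and so the slope vanishes. If
it decays along every orbit, then the manifold is conformally flat and
simply connected. Surfaces are treated by counting zeros.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the identity
\begin{equation}\label{KW}
\int_M \cL_X V(g)\,dv_g=0,
\end{equation}
in which $X$ is a conformal vector field on a closed Riemannian manifold
$(M^n,g)$ and $V(g)$ is a scalar invariant of the metric. It restricts
the functions that can be realised as $V$ within a conformal class. For
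the scalar curvature it goes back to Kazdan and Warner \cite{KW} on the
sphere, and to Bourguignon and Ezin \cite{BE} in general. The strongest
result of this type in the work of Gover and \O{}rsted
\cite[Theorem 2.14]{GO} is that \eqref{KW} holds whenever $V$ is natural
and conformally variational. This covers the Q-curvatures, the
renormalised volume coefficients and the Gauss-Bonnet curvatures; see
also \cite{CLY}.

If $V$ has a weight other than $-n$, then \eqref{KW} follows from the
diffeomorphism invariance of $\int_M V\,dv_g$. The difficulty lies at
the critical weight $-n$, as for the Gauss curvature of a surface. To
reach this case \cite{GO} follows Bourguignon \cite{Bo} and
Delano\"e-Robert \cite{DR}. One shows that the integral is the same for
all metrics in the conformal class, and then quotes the theorem of
Lelong-Ferrand and Obata \cite{LF,Ob}: either $M$ is the conformal
sphere, or $X$ is Killing for one of these metrics. The critical cases in
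\cite{GHL} are settled in the same way. Every proof of the general
statement that we know uses this theorem, and it carries nearly all the
weight. Its proofs draw on quasiconformal analysis \cite{LF}, on Lie
transformation groups \cite{Ob,La}, on elliptic estimates \cite{Sch}, or
on the dynamics of sequences of conformal maps \cite{FT}.

It is natural to ask how much of that theory \eqref{KW} needs. We show
that very little is needed, for two reasons. First, there is no need to
find an invariant metric, or to show that a group is compact. It is
enough that the flow $\phi_t$ of $X$ comes back close to the identity.
Second, a flow preserves its own generator, so its conformal factor is
known explicitly: where $X\neq0$,
\[
\phi_t^*g=\Big(\frac{|X|\circ\phi_t}{|X|}\Big)^2 g .
\]
This formula takes the place of the estimates. Apart from the continuous
dependence of solutions of ordinary differential equations on initial
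data, we use only textbook facts about conformally flat manifolds and
Riemann surfaces. In particular we use no Lie group structure on the
conformal group, no averaging, and no uniformisation theorem.

Section \ref{action} identifies the integral in \eqref{KW} with the slope
of the action along the flow. Section \ref{flow} shows that the flow is
recurrent unless $M$ is the sphere (Proposition \ref{dich}), and the main
result, Theorem \ref{main}, follows at once. Section \ref{exs} explains
why some global step is to be expected.

Several ingredients are old. Lemma \ref{slope} is an integrated form of
Bourguignon's invariance principle \cite{Bo}; it parallels the relation
between the K-energy and the Futaki invariant \cite{Ma}. Lemma
\ref{rigid} is a form of Cartan's rigidity of conformal maps, see
\cite{Ko}. We prove both. That contraction kills the Weyl tensor, and
that one can then finish with Kuiper's developing map, are standard ideas
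in the geometric proofs of the Lelong-Ferrand--Obata theorem
\cite{Ob,La,FT}. Proposition \ref{dich} is itself a weak form of that
theorem, and Frances \cite{Fr} proves a related alternative near a zero
of $X$ using the Cartan connection. Our contribution is the observation
that the weak form suffices, together with its short proof from the
function $|X|$.

\section{The action along a conformal flow}\label{action}

As in \cite{GO}, the manifold $M$ is closed, connected and oriented, its
dimension is $n\geq2$, and all data are smooth. We fix a conformal class
$\cC$ of Riemannian metrics, and a conformal vector field $X$ with flow
$\phi_t$. For $g\in\cC$ we define functions $\om_t$ by
\[
\phi_t^*g=e^{2\om_t}g,\qquad\mbox{so that}\qquad
\om_0=0,\quad \partial_t\om_t|_{t=0}=\tfrac1n\div X .
\]

A {\em natural scalar invariant} $V(g)$ is given by a universal
polynomial formula in a finite jet of the metric and its inverse, and
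satisfies $V(\phi^*g)=\phi^*V(g)$ for diffeomorphisms $\phi$. We need
this only when $\phi$ preserves orientation, so the formula may also
involve the volume form. The invariant is {\em conformally variational}
in $\cC$ if there is a functional $\cS:\cC\to\mathbb R$ with
\begin{equation}\label{var}
\frac{d}{d\tau}\Big|_{\tau=0}\cS(e^{2\tau\om}g)=2\int_M\om\,V(g)\,dv_g
\end{equation}
for all $g\in\cC$ and $\om\in C^\infty(M)$. No invariance is assumed of
$\cS$, and no homogeneity of $V$. For such a $V$ we set
\[
I(g):=\int_M(\div X)\,V(g)\,dv_g=-\int_M\cL_XV(g)\,dv_g .
\]

Integrating \eqref{var} along the path $g_\tau=e^{2\tau\om}g$ gives
\begin{equation}\label{incr}
\cS(e^{2\om}g)-\cS(g)=2\int_0^1\!\!\int_M\om\,V(g_\tau)\,dv_{g_\tau}\,d\tau .
\end{equation}
By naturality, the right side is unchanged when $g$ and $\om$ are both
pulled back by $\phi_t$. Thus
$\cS(\phi_t^*\widehat g)-\cS(\phi_t^*g)=\cS(\widehat g)-\cS(g)$ for all
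$g,\widehat g\in\cC$. In other words
\[
c(t):=\cS(\phi_t^*g)-\cS(g)
\]
does not depend on $g$. Computing it with $\phi_s^*g$ in place of $g$, we
find $c(t)=c(s+t)-c(s)$. Formula \eqref{incr} with $\om=\om_t$ shows that
$c$ is smooth and that $c'(0)=\frac2nI(g)$. We have proved the following.

\begin{lemma}\label{slope}
The number $I=I(g)$ is the same for all $g\in\cC$, and
\[
\cS(\phi_t^*g)-\cS(g)=\frac{2t}{n}\,I\qquad\mbox{for all }t\in\mathbb R .
\]
\end{lemma}

So $I$ must vanish if the metrics $\phi_t^*g$ return arbitrarily close to
$g$. We give this property a name.

\begin{definition}
The flow is {\em recurrent} if there are a metric $g\in\cC$ and times
$s_k\geq1$ such that $\phi_{s_k}^*g\to g$ in $C^\infty$.
\end{definition}

\section{Recurrence and contraction}\label{flow}

The flow of the zero field is recurrent, so in Sections \ref{rec} to
\ref{surf} we assume $X\not\equiv0$. Fix $g\in\cC$, and let $Z$ be the
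zero set of $X$. Taking lengths in $d\phi_t(X)=X\circ\phi_t$ gives
\begin{equation}\label{key}
e^{\om_t}=\frac{|X|\circ\phi_t}{|X|}\qquad\mbox{on }M\setminus Z .
\end{equation}
This is the classical remark that $X$ is a Killing field of $|X|^{-2}g$.
For $n\geq3$ we separate two cases, according to whether or not $|X|$
tends to zero along every forward orbit.

\subsection{An orbit on which the field does not decay}\label{rec}

Let $n\geq3$. We first show that closeness to the identity can be tested
at one point. For a conformal diffeomorphism $\psi$ of $M$, with
$\psi^*g=e^{2\om}g$, write
\[
j_\psi(x):=\big(x,\ \psi(x),\ d\psi_x,\ d\om_x\big).
\]
This is a point of the vector bundle over $M\times M$ whose fibre at
$(x,y)$ is $\operatorname{Hom}(T_xM,T_yM)\oplus T_x^*M$.

\begin{lemma}\label{rigid}
Let $\psi_k$ be conformal diffeomorphisms of $M$. If
$j_{\psi_k}(x_k)\to j_{\id}(p)$ for some points $x_k$ and $p$, then
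$\psi_k\to\id$ in $C^\infty$.
\end{lemma}

\begin{proof}
Put $A=d\psi$ and $\alpha=d\om$. Since $\psi$ is an isometry from
$e^{2\om}g$ to $g$, the conformal transformation laws of the Levi-Civita
connection and of the Schouten tensor $P$ read
\begin{equation}\label{ode}
\begin{aligned}
(\nabla_uA)v&=A\big(\alpha(u)v+\alpha(v)u-g(u,v)\alpha^\sharp\big),\\
(\nabla_u\alpha)v&=P(u,v)-P(Au,Av)+\alpha(u)\alpha(v)
   -\tfrac12|\alpha|^2g(u,v).
\end{aligned}
\end{equation}
With $d\psi=A$, these express the first derivatives of $j_\psi$ as smooth
functions of $j_\psi$. So along a geodesic $\gamma(\tau)=\exp_x(\tau u)$,
$0\leq\tau\leq1$, the pair $(\gamma',j_\psi\circ\gamma)$ solves a smooth
ordinary differential equation, which is the same for all $\gamma$ and
$\psi$.

The initial data $(u,j_{\id}(p))$ with $|u|\leq\diam M$ form a compact
set, and their solutions $(\gamma',j_{\id}\circ\gamma)$ exist on all of
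$[0,1]$. The data $(u,j_{\psi_k}(x_k))$ with $|u|\leq\diam M$ approach
this set uniformly, and their geodesics reach every point of $M$. By
continuous dependence on initial data, $j_{\psi_k}\to j_{\id}$ uniformly
on $M$. Differentiating \eqref{ode} shows that every higher derivative of
$j_\psi$ is also a smooth function of $j_\psi$, so the convergence is in
$C^\infty$.
\end{proof}

Now suppose that, for some $x$, the length $|X|(\phi_tx)$ does not tend
to $0$ as $t\to+\infty$. Then $x\notin Z$, and there are times $t_k$,
with $s_k:=t_{k+1}-t_k\geq1$, such that $x_k:=\phi_{t_k}(x)$ converges to
a point $p\notin Z$. By \eqref{key} the maps $A_k:=(d\phi_{t_k})_x$ are
linear similarities whose ratios tend to $|X|(p)/|X|(x)>0$. So we may
choose the $t_k$ so that the $A_k$ also converge, to an invertible map.
Then
\[
\phi_{s_k}(x_k)=x_{k+1}\to p,\qquad
(d\phi_{s_k})_{x_k}=A_{k+1}A_k^{-1}\to\id_{T_pM}.
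\]
The function $\ell:=\log|X|$ is smooth near $p$, and \eqref{key} says
that $\om_t=\ell\circ\phi_t-\ell$. Hence
\[
(d\om_{s_k})_{x_k}=d\ell_{x_{k+1}}\circ A_{k+1}A_k^{-1}-d\ell_{x_k}\to0 .
\]
By Lemma \ref{rigid}, $\phi_{s_k}\to\id$ in $C^\infty$. Thus the flow is
recurrent.

\subsection{Decay along every orbit}\label{con}

Again let $n\geq3$. Write $W$ for the Weyl tensor and put $m=2$ if
$n\geq4$; write $W$ for the Cotton tensor and put $m=3$ if $n=3$. Then
replacing $g$ by $e^{2\om}g$ multiplies the function $|W|$ by
$e^{-m\om}$. We use three classical facts, for which see \cite{KP,Ku}.
\begin{itemize}
\item (Weyl-Schouten) If $W=0$, then $M$ is locally conformally
equivalent to the round sphere $S^n$.
\item (Liouville) A conformal vector field on a connected open subset of
$S^n$ extends to one on $S^n$. If it vanishes at a point, then
stereographic projection from that point takes it to a field
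$v\mapsto b+(\lambda+B)v$ on $\mathbb R^n$, with $b\in\mathbb R^n$,
$\lambda\in\mathbb R$ and $B$ skew.
\item (Kuiper) A closed, simply connected, locally conformally flat
$n$-manifold is conformally diffeomorphic to $S^n$.
\end{itemize}
Note also that $Z$ has no interior. Indeed at an interior point we would
have $j_{\phi_t}=j_{\id}$, and Lemma \ref{rigid}, applied to a constant
sequence, would give $\phi_t=\id$ for every $t$.

Suppose now that $|X|(\phi_tx)\to0$ as $t\to+\infty$, for every $x$. By
\eqref{key}, $e^{\om_t}\to0$ pointwise on $M\setminus Z$. On this dense
set
\[
|W|=e^{m\om_t}\,\big(|W|\circ\phi_t\big)\leq e^{m\om_t}\max_M|W|\to0 .
\]
So $W=0$, and $M$ is locally conformally flat.

Near each of its zeros $X$ therefore has Liouville's form. The matrix
$\lambda+B$ is invertible if $\lambda\neq0$, and has even rank if
$\lambda=0$. So the zero set in $\mathbb R^n$ of a nonzero field
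$b+(\lambda+B)v$ is empty, or is an affine subspace of codimension at
least two. Thus $Z$ is locally a point or a piece of a round sphere of
codimension at least two. By general position, any loop in $M$ is freely
homotopic to a smooth loop $\gamma$ that misses $Z$. Along $\gamma$ we
have $e^{\om_t}\leq\max_M|X|/\min_\gamma|X|$ by \eqref{key}, and
dominated convergence gives
\[
\operatorname{length}(\phi_t\circ\gamma)=\int_\gamma e^{\om_t}\,ds\to0 .
\]
A loop shorter than the injectivity radius is contractible, and so
$\gamma$ is contractible. Hence $M$ is simply connected, and by Kuiper's
theorem it is conformally diffeomorphic to $S^n$.

\subsection{Surfaces}\label{surf}

Let $n=2$. If $Z$ is empty, then the flow preserves the metric
$|X|^{-2}g$ and so is recurrent. Otherwise view $M$ as a Riemann surface.
In a complex coordinate $z$ the function $a:=dz(X)$ is holomorphic, so
each zero of $X$ is isolated and has index equal to its order. By the
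Poincar\'e-Hopf theorem $\chi(M)>0$. So $M$ is homeomorphic to $S^2$, and
$X$ has exactly two zeros, counted with multiplicity.

The expression $\theta=dz/a$ defines a meromorphic 1-form on $M$, and its
residues sum to zero. If it has one double pole, put $F=\int\theta$. If
it has two simple poles, with residues $\pm r$, put
$F=\exp(r^{-1}\int\theta)$. Since $M$ is simply connected, the periods of
$\theta$ vanish in the first case and lie in $2\pi ir\mathbb Z$ in the
second. Either way $F$ is a single-valued meromorphic function with just
one pole, and this pole is simple. So $F$ is a conformal diffeomorphism
onto the Riemann sphere.

\subsection{The Kazdan-Warner identity}

The three preceding subsections together give the following alternative.

\begin{proposition}\label{dich}
For $n\geq2$, either the flow of $X$ is recurrent, or $(M,\cC)$ is
conformally diffeomorphic to the round sphere.
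\end{proposition}

From this we obtain \cite[Theorem 2.14]{GO}.

\begin{theorem}\label{main}
Let $(M^n,\cC)$, $n\geq2$, be a closed Riemannian conformal manifold as
in Section \ref{action}, and let $V$ be a natural scalar invariant that
is conformally variational in $\cC$. Then for every conformal vector
field $X$ and every $g\in\cC$,
\[
\int_M(\div X)\,V(g)\,dv_g=0=\int_M\cL_XV(g)\,dv_g .
\]
\end{theorem}

\begin{proof}
We must show that the constant $I$ of Lemma \ref{slope} is zero. If the
flow is recurrent, then $\om_{s_k}\to0$ in $C^\infty$ for a suitable $g$
and times $s_k\geq1$. By Lemma \ref{slope} and \eqref{incr},
\[
\tfrac2n|I|\leq\big|\cS(\phi_{s_k}^*g)-\cS(g)\big|\to0 .
\]
Otherwise $(M,\cC)$ is the sphere, and we compute $I$ in a round metric
$g$. The rotations act transitively, so $V(g)$ is constant and
$I=V(g)\int_M\div X\,dv_g=0$.
\end{proof}

\section{Examples and complements}\label{exs}

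\subsection{Cone points}

One might hope to prove Theorem \ref{main} by local identities and
integration by parts alone. Such a proof would apply equally to
orbifolds, and there the statement is known to fail (cf.\ \cite{WZ}). For
example take $g=dr^2+f(r)^2d\vartheta^2$ on $(0,L)\times S^1$, where
$f>0$ on $(0,L)$ and $f(0)=f(L)=0$. The field $X=f\partial_r$ is
conformal with $\div X=2f'$, and the Gauss curvature is $K=-f''/f$. So
\[
\int(\div X)\,K\,dv_g=2\pi\big(f'(0)^2-f'(L)^2\big).
\]
This is nonzero whenever the two cone angles differ, as on a teardrop
orbifold. On the smooth sphere the identity expresses a cancellation
between the source and the sink of $X$.

\subsection{Manifolds with boundary}

The companion result \cite[Theorem 3.1]{GO}, of Pohozaev-Schoen type, is
of a local nature, and its proof there is already as short as one could
wish. We recall it for comparison. Let $T$ be a compactly supported,
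divergence-free symmetric 2-tensor on a manifold with boundary, with
trace $V$ and trace-free part $T^\circ$. If $X$ is conformal then
$T^\circ_{ab}\nabla^aX^b=0$, and so
$\nabla^a(T^\circ_{ab}X^b)=-\frac1n\cL_XV$. With $\nu$ the outward unit
normal, the divergence theorem gives
\[
\int_M\cL_XV\,dv_g=-n\int_{\partial M}T^\circ(X,\nu)\,d\sigma_g .
\]
The example above shows that no natural tensor $T$ can account in this
way for the Gauss curvature.

\end{document}
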